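\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Weak differential subordination without Burkholder functions]
{Weak differential subordination in UMD Banach spaces without Burkholder
functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yaroslavtsev's theorem that a Banach space is UMD
exactly when weak differential subordination of purely discontinuous
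martingales implies an $L^p$-estimate, the best constant being the UMD
constant. The proof starts from the definition of this constant and works
over both scalar fields. Its one new step is a refinement of finite
filtrations, which moves an absolute value inside an expectation. Applied to a
random walk, the resulting inequality also gives the UMD bound for
Ba\~nuelos--Bogdan multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Burkholder's inequality for differentially subordinated martingales
\cite{Burk84} and its continuous time form \cite{Wang} lie behind many sharp
bounds for Fourier multipliers, among them those of \cite{BBB,BB}. The
inequality itself is confined to Hilbert spaces. Yaroslavtsev \cite{Y} found
a substitute for UMD spaces by asking for subordination of all scalar
projections, a condition he called \emph{weak differential subordination}.
His main result is the following.

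\begin{theorem}[Yaroslavtsev]\label{thm:main}
Let $X$ be a real or complex Banach space and $1<p<\infty$. Then $X$ is UMD
if and only if there is a finite $\beta$ such that
\[
 \E\|N_t\|^p\le\beta^p\,\E\|M_t\|^p,\qquad t\ge0,
\]
whenever $M$ and $N$ are purely discontinuous $X$-valued martingales with $N$
weakly differentially subordinated to $M$. The least such $\beta$ is the UMD
constant $\beta_{p,X}$.
\end{theorem}

The proof in \cite{Y} constructs a zigzag-concave Burkholder function and
passes to finite dimensions. There it shows that the function is
differentiable almost everywhere, bounds its gradient, perturbs the
martingales so that they have densities, and applies It\^o's formula. The
extensions in \cite{YEven,YDec} follow the same method. One can smooth the
function instead of perturbing the martingales, as in \cite{OY,YOrth}, but
the function, the reduction to finite dimensions and It\^o's formula remain.

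Our proof needs none of these steps. Let $f$ and $h$ be martingales with
values in $X$ and $X^*$, starting at zero. By duality, the definition of
$\beta_{p,X}$ reads
\begin{equation}\label{eq:outside}
 \sum_{k=1}^n\bigl|\E\pair{df_k}{dh_k}\bigr|
 \le\beta_{p,X}\|f_n\|_p\|h_n\|_{p'}.
\end{equation}
We show that the absolute values can be moved inside at no cost, and for
arbitrary initial values:
\begin{equation}\label{eq:inside}
 \sum_{k=0}^n\E\bigl|\pair{df_k}{dh_k}\bigr|
 \le\beta_{p,X}\|f_n\|_p\|h_n\|_{p'}.
\end{equation}
To do so we apply \eqref{eq:outside} in a finer filtration, which reveals each
step one small piece at a time. The left-hand side of \eqref{eq:inside} is
monotone under weak differential subordination, and it passes to continuous
time by Fatou's lemma. This gives Theorem~\ref{thm:main}. From stochastic
calculus we use only the product rule for scalar martingales.

\medskip

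Deducing subordination estimates from a bilinear inequality is the dual
method of Nazarov, Treil and Volberg \cite{NT,NTV}. For scalar and Hilbert
space-valued martingales it has been developed with explicit Bellman
functions; see \cite{BO14,DP}, and \cite{BO26} for an account which includes
the sharp scalar case of \eqref{eq:inside}. For dyadic martingales in a UMD
space, $\pair{df_k}{dh_k}$ is predictable, and \eqref{eq:inside} is the usual
bound for martingale transforms. Pott and Stoica \cite{PS}, following Treil
\cite{Treil}, start from this case and reach increments over several dyadic
generations through a Bellman function. Refining a filtration by splitting one
atom at a time is familiar from the reduction of general martingales to the
Haar system, which goes back to Maurey \cite{Maurey}. What we add is the use of
independent random clocks to order the splittings, a discrete form of
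Poissonization. It yields \eqref{eq:inside} for every filtration with the
exact constant. We are not aware of an earlier statement of this inequality
in UMD spaces.

Section~\ref{sec:wds} proves Theorem~\ref{thm:main} together with its versions
for discrete time, for $t=\infty$ and for local martingales (where the
statement needs some care, see Remark~\ref{rem:local}).
Section~\ref{sec:mult} derives the multiplier theorem of \cite{Y} directly
from \eqref{eq:inside}.

\section{Preliminaries}

\subsection{UMD Banach spaces}
Throughout, $X$ is a real or complex Banach space, $1<p<\infty$ and
$p'=p/(p-1)$. The pairing of $X$ with $X^*$ is bilinear, and $\|\cdot\|_p$
denotes the Bochner norm. As in \cite{Y}, the \emph{UMD constant}
$\beta_{p,X}$ is the least $\beta\in[0,\infty]$ such that
\[
 \Bigl\|\sum_{k=1}^n\eps_kd_k\Bigr\|_p\le\beta\Bigl\|\sum_{k=1}^nd_k\Bigr\|_p
\]
for all finite martingale difference sequences $(d_k)$ in $L^p(\Omega;X)$, on
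any probability space, and all scalars $\eps_k$ of modulus one. The space is
\emph{UMD} if $\beta_{p,X}<\infty$, a condition which does not depend on $p$
\cite[Chapter~4]{HNVW}.

We compute norms by duality. If $\eta\in L^1(\Omega;X)$ is measurable with
respect to a $\sigma$-algebra $\mathcal G$, then
\begin{equation}\label{eq:norming}
 \|\eta\|_p=\sup\bigl\{|\E\pair\eta\zeta|:\ \zeta:\Omega\to X^*
 \text{ simple and $\mathcal G$-measurable},\ \|\zeta\|_{p'}\le1\bigr\}.
\end{equation}
For $\eta\in L^p(\Omega;X)$ this holds in every Banach space by
\cite[Proposition~1.3.1]{HNVW}. Applying that case to
$\one_{\{\|\eta\|\le j\}}\eta$ shows that otherwise both sides are infinite.

\subsection{Martingales}
In discrete time we write $df_0=f_0$ and $df_k=f_k-f_{k-1}$. If $f$ and $h$
are martingales for the same filtration, in $L^p(\Omega;X)$ and
$L^{p'}(\Omega;X^*)$ respectively, then conditioning gives
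\begin{equation}\label{eq:orth}
 \E\pair{df_j}{dh_k}=0,\qquad j\ne k.
\end{equation}
The same is true if $f$ is integrable and $h$ is bounded.

In continuous time, filtrations satisfy the usual conditions and paths are
c\`adl\`ag. We put $\Delta M_0=M_0$ and $\Delta M_s=M_s-M_{s-}$ for $s>0$, and
write $M^\sigma$ for $M$ stopped at $\sigma$. In either setting, $M$ is a
\emph{local martingale} if $\one_{\{\sigma_j>0\}}M^{\sigma_j}$ are martingales
for some stopping times $\sigma_j\uparrow\infty$.

\subsection{Quadratic variation}
The quadratic variation $[Y]$ of a scalar local martingale satisfies
$\Delta[Y]_s=|\Delta Y_s|^2$ for $s>0$. In the complex case
$[Y]=[\operatorname{Re}Y]+[\operatorname{Im}Y]$. One calls $Y$ \emph{purely
discontinuous} if $[Y]$ increases only by jumps. An $X$-valued local
martingale $M$ is purely discontinuous if every $\pair M{x^*}$, $x^*\in X^*$,
is.

We use the product rule in the following form
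\cite[Proposition~I.4.50 and Theorem~I.4.52]{JS}. If $Y$ and $Z$ are scalar
local martingales and $Y$ is purely discontinuous, then
\begin{equation}\label{eq:product}
 Y_tZ_t-\sum_{0\le s\le t}\Delta Y_s\Delta Z_s
 \quad\text{is a local martingale starting at }0.
\end{equation}
The complex case follows from the real one by bilinearity.

\section{UMD Banach spaces and weak differential subordination}\label{sec:wds}

\subsection{Discrete case}

\begin{defi}
For $X$-valued local martingales $f$ and $g$, we call $g$ \emph{weakly
differentially subordinated} to $f$ if
$|\pair{dg_k}{x^*}|\le|\pair{df_k}{x^*}|$ a.s.\ for every $k\ge0$ and every
$x^*\in X^*$.
\end{defi}

The discrete form of Theorem~\ref{thm:main} is \cite[Theorem~3.3]{Y}. It
covers in particular the case $dg_k=a_k\,df_k$ with adapted scalars
$|a_k|\le1$.

\begin{theorem}\label{thm:discrete}
The constant $\beta_{p,X}$ is the least $\beta\in[0,\infty]$ such that
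\[
 \|g_n\|_p\le\beta\|f_n\|_p,\qquad n\ge0,
\]
for all $X$-valued local martingales $f$ and $g$ with $g$ weakly
differentially subordinated to $f$.
\end{theorem}

Both this theorem and its continuous time version rest on the next
proposition.

\begin{prop}\label{prop:key}
Let $X$ be UMD, and let $(f_k)_{k=0}^n$ and $(h_k)_{k=0}^n$ be martingales in
$L^p(\Omega;X)$ and $L^{p'}(\Omega;X^*)$ for a filtration $(\F_k)_{k=0}^n$.
Then \eqref{eq:inside} holds.
\end{prop}

The UMD property enters only through the following lemma.

\begin{lemma}\label{lem:dual}
If in addition $f_0=0$, then \eqref{eq:outside} holds.
\end{lemma}

\begin{proof}
For suitable scalars $\eps_k$ of modulus one, \eqref{eq:orth} shows that the
left-hand side of \eqref{eq:outside} equals
$\E\pair{\sum_k\eps_k\,df_k}{h_n}$. Apply H\"older's inequality and the
definition of $\beta_{p,X}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
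\emph{Step 1: reductions.}
Multiply both martingales by the same independent random sign, adjoin this
sign to every $\F_k$, and put a zero term with trivial $\sigma$-algebra in
front. Neither side of \eqref{eq:inside} changes, so we may assume $f_0=0$ and
$h_0=0$.

We may also assume that every $\F_k$ is finite. Indeed, approximate each $f_k$
in $L^p$ and each $h_k$ in $L^{p'}$ by a sequence of simple $\F_k$-measurable
functions, and let $\F_k^j$ be generated by the $j$-th approximants of
$f_0,h_0,\dots,f_k,h_k$. Then
$\E(f_n|\F_k^j)=\E(f_k|\F_k^j)\to f_k$ in $L^p$, likewise for $h$ in $L^{p'}$,
and both sides of \eqref{eq:inside} pass to the limit. From now on we ignore
null sets, and we let $C$ be a bound for all $\|df_k\|$ and $\|dh_k\|$.

\smallskip
\emph{Step 2: a finer filtration.}
Fix $\ell\ge2$. On an enlarged probability space take $\tau_1,\dots,\tau_n$
uniformly distributed on $\{1,\dots,\ell\}$, independent of each other and of
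$\F_n$. A \emph{cell of level $k$} is a set
\[
 B=A\cap\{\tau_k=r\},\qquad A\text{ an atom of }\F_k,\quad 1\le r\le\ell.
\]
Starting from $\F_0$, adjoin the cells one at a time: first those of level
$1$, then those of level $2$, and so on, and within each level in an order in
which $r$ is nonincreasing. This gives a finite filtration ending at
$\F_n\vee\sigma(\tau_1,\dots,\tau_n)$. In this filtration consider the
martingales with terminal values $f_n$ and $h_n$, and let $u_B$ and $v_B$ be
their differences at the step which adjoins $B$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:cells}
 \sum_B\bigl|\E\pair{u_B}{v_B}\bigr|\le\beta_{p,X}\|f_n\|_p\|h_n\|_{p'}.
\end{equation}

\smallskip
\emph{Step 3: the contribution of a cell.}
Fix a cell $B=A\cap\{\tau_k=r\}$ of level $k$. Let $x_D$ and $y_D$ denote the
averages of $df_k$ and $dh_k$ over a set $D$, taken to be zero if $D$ is null.
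Let $\mathcal C$ be generated by $\F_{k-1}$ and the cells of level $k$ which
precede $B$. Adjoining $B$ splits one atom $R$ of $\mathcal C$ into $B$ and
$S=R\setminus B$, and leaves the others unchanged. By independence, the first
martingale just before this step equals
\[
 \E\bigl(f_n\bigm|\mathcal C\vee\sigma(\tau_1,\dots,\tau_{k-1})\bigr)
 =\E(f_n|\mathcal C)=f_{k-1}+\E(df_k|\mathcal C),
\]
since $\F_{k-1}\subset\mathcal C\subset\F_k\vee\sigma(\tau_k)$. The same holds
just after the step with $\mathcal C\vee\sigma(B)$ in place of $\mathcal C$,
and also for $h$. Hence
\[
 u_B=(x_B-x_R)\one_B+(x_S-x_R)\one_S,\qquad
 v_B=(y_B-y_S)\one_B+(y_S-y_R)\one_R.
\]
As $u_B$ has integral zero over $R$, we obtain
\begin{equation}\label{eq:split}
 \E\pair{u_B}{v_B}=\PP(B)\,\pair{x_B-x_R}{y_B-y_S}.
\end{equation}

The clock $\tau_k$ makes $x_R$ and $y_S$ small. Let $A'$ be the atom of
$\F_{k-1}$ containing $A$, and let $D$ be $R$ or $S$. By the order of the
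cells,
\[
 A'\cap\{\tau_k<r\}\ \subset\ D\ \subset\ A'\cap\{\tau_k\le r\}.
\]
The set on the left carries at least the fraction $(r-1)/r$ of the measure of
$D$. Both $df_k$ and $dh_k$ have integral zero over it, because
$A'\in\F_{k-1}$ and $\tau_k$ is independent of $\F_k$. Therefore
$\|x_D\|,\|y_D\|\le C/r$. Since $df_k=x_B$ and $dh_k=y_B$ on $B$,
\eqref{eq:split} gives
\[
 \bigl|\E\pair{u_B}{v_B}\bigr|
 \ge\E\,\one_B\Bigl(\bigl|\pair{df_k}{dh_k}\bigr|-\frac{3C^2}{\tau_k}\Bigr).
\]
The cells of each level partition the probability space. Summing and using
\eqref{eq:cells}, we find
\[
 \sum_{k=1}^n\E\bigl|\pair{df_k}{dh_k}\bigr|
 \le\beta_{p,X}\|f_n\|_p\|h_n\|_{p'}+\frac{3C^2n}{\ell}\sum_{r=1}^\ell\frac1r.
\]
Let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Taking $dg_k=\eps_k\,df_k$ shows that no $\beta<\beta_{p,X}$ is admissible.
For the estimate we may assume that $\beta_{p,X}$ and $\|f_n\|_p$ are finite.

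Suppose first that $f$ and $g$ are martingales. Let $\zeta:\Omega\to X^*$ be
simple and $\F_n$-measurable. The bounded martingale $h_k=\E(\zeta|\F_k)$ takes
values in a finite dimensional subspace $E$ of $X^*$. By considering a
countable dense subset of $E$, we see that a.s.\ the subordination
inequalities hold for all $x^*\in E$ at once, and so for $x^*=dh_k$. By
\eqref{eq:orth} and Proposition~\ref{prop:key},
\[
 |\E\pair{g_n}\zeta|\le\sum_{k=0}^n\E|\pair{dg_k}{dh_k}|
 \le\sum_{k=0}^n\E|\pair{df_k}{dh_k}|\le\beta_{p,X}\|f_n\|_p\|\zeta\|_{p'},
\]
and \eqref{eq:norming} gives the estimate.

In general, let $(\sigma_j)$ localize $f$ and $g$. If $n\ge1$, then
$f_{n-1}=\E(f_n|\F_{n-1})$ on each set $\{\sigma_j\ge n\}\in\F_{n-1}$, hence
a.s. By backward induction $(f_k)_{k\le n}$ is a martingale. Apply the first
case to $f$ and $\one_{\{\sigma_j>0\}}g^{\sigma_j}$, and use Fatou's lemma.
\end{proof}

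\subsection{Continuous time case}

\begin{defi}
For $X$-valued local martingales $M$ and $N$, we call $N$ \emph{weakly
differentially subordinated} to $M$ if, for every $x^*\in X^*$, almost surely
$|\pair{N_0}{x^*}|\le|\pair{M_0}{x^*}|$ and
$[\pair M{x^*}]-[\pair N{x^*}]$ is nondecreasing.
\end{defi}

Taking jumps, we see that for every $x^*\in X^*$, almost surely
\begin{equation}\label{eq:jumps}
 |\pair{\Delta N_s}{x^*}|\le|\pair{\Delta M_s}{x^*}|\quad\text{for all }s\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discrete martingales, extended to be constant between integer times, are
purely discontinuous, and the two notions of subordination agree for them. So
every admissible $\beta$ is at least $\beta_{p,X}$, and a finite one exists
only if $X$ is UMD.

Conversely, let $X$ be UMD and fix $t$ with $\|M_t\|_p<\infty$. Let
$\zeta:\Omega\to X^*$ be simple and $\F_t$-measurable. The bounded martingale
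$L_s=\E(\zeta|\F_s)$ takes values in a finite dimensional subspace $E$ of
$X^*$. As before, \eqref{eq:jumps} holds a.s.\ for all $x^*\in E$ at once, and
so for $x^*=\Delta L_s$.

Apply Proposition~\ref{prop:key} to $M$ and $L$ sampled at the times
$t_k=kt/n$, $0\le k\le n$. As $n\to\infty$, the increments over the interval
$(t_{k-1},t_k]$ containing a given $s\in(0,t]$ tend to $\Delta M_s$ and
$\Delta L_s$. Moreover, any finitely many distinct times eventually lie in
distinct intervals. Hence Fatou's lemma yields
\begin{equation}\label{eq:sumjumps}
 \E\sum_{0\le s\le t}|\pair{\Delta N_s}{\Delta L_s}|
 \le\E\sum_{0\le s\le t}|\pair{\Delta M_s}{\Delta L_s}|
 \le\beta_{p,X}\|M_t\|_p\|\zeta\|_{p'}.
\end{equation}
Expanding $L$ in a basis of $E$ and using \eqref{eq:product}, we see that
\[
 W_u=\pair{N_u}{L_u}-\sum_{0\le s\le u}\pair{\Delta N_s}{\Delta L_s}
\]
is a local martingale starting at $0$. Its values at stopping times
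$\sigma\le t$ are uniformly integrable, because $N_\sigma=\E(N_t|\F_\sigma)$,
$L$ is bounded, and \eqref{eq:sumjumps} holds. Thus $\E W_t=0$, and
\eqref{eq:sumjumps} gives
\[
 |\E\pair{N_t}\zeta|\le\beta_{p,X}\|M_t\|_p\|\zeta\|_{p'}.
\]
By \eqref{eq:norming}, $\|N_t\|_p\le\beta_{p,X}\|M_t\|_p$.
\end{proof}

\begin{remark}
The proof of the estimate did not use that $M$ is purely discontinuous. The
estimate also extends to $t=\infty$. Applied to $M-M^s$ and $N-N^s$, it gives
$\|N_t-N_s\|_p\le\beta_{p,X}\|M_t-M_s\|_p$ for $s\le t$. So if $X$ is UMD and
$M_t\to M_\infty$ in $L^p$, then $N_t$ has a limit $N_\infty$ in $L^p$, and
$\|N_\infty\|_p\le\beta_{p,X}\|M_\infty\|_p$.
\end{remark}

\begin{remark}\label{rem:local}
Let $X$ be UMD, and let $M$ and $N$ in Theorem~\ref{thm:main} be only local
martingales. Applying the theorem along a common localizing sequence and using
Fatou's lemma, we get
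\begin{equation}\label{eq:local}
 \E\|N_t\|^p\le\beta_{p,X}^p\sup_\sigma\E\|M_{t\wedge\sigma}\|^p,
\end{equation}
where $\sigma$ runs over all stopping times. If $M$ is a martingale, the
supremum equals $\E\|M_t\|^p$.

In \cite[Theorem~3.18]{Y} the right-hand side is written with $\E\|M_t\|^p$
for local martingales too. It has to be read as in \eqref{eq:local}, since the
literal statement fails already for $X=\R$. To see this, let $M$ be a simple
random walk started at $1$ and absorbed at $0$, which makes its $k$-th step at
time $1-2^{-k}$. It is a purely discontinuous local martingale, localized by
the hitting times of the levels $j\ge2$, and $M_1=0$ a.s. Yet $N\equiv1$ is
differentially subordinated to $M$.
\end{remark}

\section{Fourier multipliers}\label{sec:mult}

In this section $X$ is complex, and a quotient with zero denominator is zero.
Let $V$ be a L\'evy measure on $\R^d$, so that $V(\{0\})=0$ and
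$\int(|z|^2\wedge1)\ud V<\infty$, and let $\mu$ be a finite positive measure on
the unit sphere $S^{d-1}$. Let $\phi$ and $\psi$ be complex Borel functions of
modulus at most one on $\R^d$ and $S^{d-1}$. The next result is
\cite[Theorem~4.1]{Y}; its scalar case is due to \cite{BBB,BB}.

\begin{theorem}\label{thm:mult}
If $X$ is UMD, then the Fourier multiplier $T_m$ with symbol
\[
 m(\xi)=\frac{\int_{\R^d}(1-\cos\xi\cdot z)\phi(z)\ud V(z)
 +\frac12\int_{S^{d-1}}(\xi\cdot\theta)^2\psi(\theta)\ud\mu(\theta)}
 {\int_{\R^d}(1-\cos\xi\cdot z)\ud V(z)
 +\frac12\int_{S^{d-1}}(\xi\cdot\theta)^2\ud\mu(\theta)}
\]
has norm at most $\beta_{p,X}$ on $L^p(\R^d;X)$.
\end{theorem}

We take from \cite{BBB,BB} the parabolic martingales and the approximation of
$\mu$ by small jumps. Proposition~\ref{prop:key} lets us work with a random
walk, and no subordinated martingale has to be constructed.

\begin{proof}
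Use the unitary Fourier transform, and call a measurable function $b$ with
$|b|\le1$ \emph{good} if
\[
 \Bigl|\int_{\R^d}b(\xi)\pair{\hat f(\xi)}{\hat h(-\xi)}\ud\xi\Bigr|
 \le\beta_{p,X}\|f\|_p\|h\|_{p'}
\]
for all $f\in\mathcal S(\R^d)\otimes X$ and
$h\in\mathcal S(\R^d)\otimes X^*$. The integral equals
$\int\pair{T_bf}h\ud x$, so by duality it suffices to show that $m$ is good.
By dominated convergence, pointwise limits of good functions are good.

Let $(Z,a)$ be a random element of $\R^d\times\mathbb C$ with $|a|\le1$, and
let $(Z_k,a_k)_{k\ge1}$ be independent copies. Put $S_k=Z_1+\dots+Z_k$,
$\chi(\xi)=\E e^{i\xi\cdot Z}$ and $Pf(x)=\E f(x+Z)$. For each $x$ apply
Proposition~\ref{prop:key} to the martingales
\[
 f_k(x)=(P^{n-k}f)(x+S_k),\qquad h_k(x)=(P^{n-k}h)(x+S_k),\qquad 0\le k\le n.
\]
Integration in $x$, H\"older's inequality and translation invariance give
\[
 \Bigl|\sum_{k=1}^n\E\,a_k\int_{\R^d}\pair{df_k(x)}{dh_k(x)}\ud x\Bigr|
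 \le\beta_{p,X}\|f\|_p\|h\|_{p'}.
\]
The Fourier transform of $df_k$ is
$\chi^{n-k}e^{i\xi\cdot S_{k-1}}(e^{i\xi\cdot Z_k}-\chi)\hat f$, and similarly
for $dh_k$. Since $\E|e^{i\xi\cdot Z}-\chi|^2=1-|\chi|^2$, Parseval's identity
shows that
\[
 \sum_{k=1}^n|\chi|^{2(n-k)}\,\E\,a|e^{i\xi\cdot Z}-\chi|^2
 =(1-|\chi|^{2n})\,\frac{\E\,a|e^{i\xi\cdot Z}-\chi|^2}{1-|\chi|^2}
\]
is good. Letting $n\to\infty$, we see that the last quotient is good.

Now replace $(Z,a)$ by $(0,0)$ on an independent event of probability
$1-\delta$. Then $\chi$ becomes $1+\delta(\chi-1)$, and the numerator and
denominator of the quotient become
\[
 2\delta\,\E\,a(1-\cos\xi\cdot Z)+O(\delta^2)
 \quad\text{and}\quad
 2\delta\,\E(1-\cos\xi\cdot Z)+O(\delta^2).
\]
Where $\E(1-\cos\xi\cdot Z)=0$, both vanish for every $\delta$. Letting
$\delta\to0$, we conclude that
\begin{equation}\label{eq:finite}
 \frac{\E\,a(1-\cos\xi\cdot Z)}{\E(1-\cos\xi\cdot Z)}\quad\text{is good.}
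\end{equation}

Finally, we may assume that $V$ and $\mu$ are not both zero. For small
$\eps>0$, add the image of $V|_{\{|z|>\eps\}}$ under $z\mapsto(z,\phi(z))$ to
the image of $\eps^{-2}\mu$ under $\theta\mapsto(\eps\theta,\psi(\theta))$, and
let the law of $(Z,a)$ be the normalization of this finite measure. By
\eqref{eq:finite}, the function
\[
 m_\eps(\xi)=\frac{\int_{|z|>\eps}(1-\cos\xi\cdot z)\phi\ud V
 +\int_{S^{d-1}}\eps^{-2}(1-\cos\eps\xi\cdot\theta)\psi\ud\mu}
 {\int_{|z|>\eps}(1-\cos\xi\cdot z)\ud V
 +\int_{S^{d-1}}\eps^{-2}(1-\cos\eps\xi\cdot\theta)\ud\mu}
\]
is good. As $\eps\to0$, its numerator and denominator tend to those of $m$ by
dominated convergence. Its denominator never exceeds that of $m$, so
$m_\eps=m=0$ where the latter vanishes. Thus $m_\eps\to m$ pointwise, and $m$
is good.
\end{proof}

\end{document}
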